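\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ecd}{\mathrm{ecd}}

\begin{document}

\title{Cores and even cycle decompositions\\ of line graphs of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We prove that the edge set of the line graph of every bridgeless cubic graph can be partitioned into three 2-regular subgraphs whose components are circuits of even length. The number three is best possible. This solves a problem studied by Bonisoli and Bonvicini, and it strengthens Markstr\"om's conjecture, which was recently proved by Diko and Maz\'ak.

The proof is phrased in terms of the core of a cubic graph, introduced by Steffen. One of the three subgraphs runs along a cyclic core, and the other two come from the 3-edge-coloring outside the core.}
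\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For $S \subseteq V(G)$, the set of edges with exactly one end in $S$ is denoted by $\partial_G(S)$. A {\em circuit} is a connected 2-regular graph, and a $k$-circuit has $k$ edges. A {\em cycle} is a possibly empty union of vertex-disjoint circuits. It is {\em even} if each of its circuits has even length.

An {\em angle} of a cubic graph $G$ is a vertex together with two of its three edges. The {\em line graph} $L(G)$ has vertex set $E(G)$, and each angle contributes one edge, which joins the two edges of the angle. Thus $L(G)$ is 4-regular.

For a graph $H$, let $\ecd(H)$ be the least $k$ such that $E(H)$ can be partitioned into $k$ even cycles, and let $\ecd(H)=\infty$ if there is no such $k$. This number is the {\em even cycle decomposition index} of $H$. Seymour \cite{Seymour_even} proved that it is finite for every 2-connected planar Eulerian graph with an even number of edges. The graph $K_5$ shows that planarity cannot be dropped. Markstr\"om proposed the following statement for line graphs.

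\begin{conjecture}[\cite{Markstrom}] \label{Mark}
If $G$ is a 2-connected cubic graph, then $\ecd(L(G))$ is finite.
\end{conjecture}

Markstr\"om verified this for 3-edge-colorable graphs. M\'a\v{c}ajov\'a and Maz\'ak \cite{MM} asked for a signed version, on which there is further work in \cite{Liu}. Recently, Diko and Maz\'ak \cite{DM} proved Conjecture \ref{Mark} and its signed version. They also showed that $\ecd(L(G)) \leq 4r-9$ for every $r$-graph $G$ with $r \geq 4$.

The index was introduced by Bonisoli and Bonvicini \cite{BB}. A 4-regular graph has index 2 if and only if it is 4-edge-colorable. By a theorem of Kotzig \cite{Kotzig}, this fails for $L(G)$ whenever the cubic graph $G$ is not 3-edge-colorable. So 3 is the smallest value one can hope for. Bonisoli and Bonvicini investigated for which cubic graphs it is attained, and this leads to the following stronger form of Conjecture \ref{Mark}.

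\begin{problem} \label{prob}
Is $\ecd(L(G)) \leq 3$ for every bridgeless cubic graph $G$?
\end{problem}

It is also open whether any 4-regular graph has a finite index greater than 3, see \cite{BM,DM}. Problem \ref{prob} is the line graph case of that question. We answer it in the affirmative, which extends the bound $4r-9$ to $r=3$.

\begin{theorem} \label{main}
If $G$ is a bridgeless cubic graph, then $E(L(G))$ can be partitioned into three even cycles.
\end{theorem}

We phrase the proof in terms of a notion of Steffen \cite{Steffen}. Given three 1-factors of $G$, the edges that are not covered exactly once form the {\em core}, and the remaining edges are properly 3-colored. If the core is a cycle, Steffen covers $G$ by three even cycles: two come from the 1-factors, and the third is the core. Our three even cycles in $L(G)$ play similar roles. That three 1-factors with a cyclic core always exist is the open conjecture of Fan and Raspaud \cite{FR}. We use joins instead of 1-factors, following Jin, Mazzuoccolo and Steffen \cite{JMS}, and we control the parities by marking some vertices of the core.

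Three further ideas are borrowed. The description of index 3 by a local coloring rule appears in \cite{MO,DM}. Our cores are built circuit by circuit, as in Seymour's proof of the 6-flow theorem \cite{Seymour_6}. Local colorings are fitted together by solving a linear system over $\mathbb{Z}_2$, as in OpenAI's proof of the cycle double cover theorem, see \cite{Oum}. The only result from the literature that the proof of Theorem \ref{main} needs, apart from Menger's theorem, is Theorem \ref{Lovasz} below.

Section \ref{sec_core} shows how a marked core yields a decomposition. Section \ref{sec_cyc} constructs marked cores in cyclically 4-edge-connected graphs. Section \ref{sec_cuts} deals with small edge-cuts and 4-circuits and completes the proof. In the last section we determine $\ecd(L(G))$ for all connected simple cubic graphs.

\section{Three joins and the core of a cubic graph} \label{sec_core}

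Let $K = \mathbb{Z}_2 \times \mathbb{Z}_2 = \{0,p,q_1,q_2\}$. Let $\langle \cdot,\cdot \rangle$ be the bilinear form on $K$ with $\langle \xi,\eta \rangle = 1$ if and only if $\xi$ and $\eta$ are distinct and non-zero.

\subsection{Colorings of angles}

We use the six {\em colors} of $K \cup \{*,*'\}$. The {\em conjugate} of $y \in K$ is $y' = y+p$, and $*$ and $*'$ are conjugate to each other. A {\em class} is a pair of conjugate colors. A {\em recoloring} is a permutation of the colors that maps classes to classes.

To {\em color a vertex} $v$ of a cubic graph means to give its three angles three distinct colors. The vertex is {\em rainbow} if these lie in three different classes, and {\em bichromatic} otherwise. A {\em port} is a set of two colors. If $e$ is an edge at $v$, then the {\em port of $e$ at $v$} consists of the colors of the two angles at $v$ that contain $e$. A port is {\em pure} if it is a class, and {\em mixed} otherwise.

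Two ports {\em match} if their union is the union of two classes. Thus a pure port matches precisely the other two pure ports, and a mixed port $\pi=\{y,z\}$ matches only $\pi'=\{y',z'\}$. A coloring of the vertices of $S \subseteq V(G)$ is {\em valid} if the two ports of every edge with both ends in $S$ match.

\begin{proposition} \label{valid}
If $V(G)$ has a valid coloring, then $\ecd(L(G)) \leq 3$.
\end{proposition}
{\bf Proof.} Each vertex of $L(G)$ is incident to both colors of a class, once each, or to neither. Hence the edges with colors in a given class form a properly 2-edge-colored cycle, and such a cycle is even. \hfill $\square$

\begin{lemma} \label{thread}
Let $v_1, \dots, v_k$ be the vertices of a circuit in cyclic order, or the vertices of a path that is continued by an edge $e$ at $v_1$ and an edge $f$ at $v_k$. Call the remaining edge at $v_i$ its side edge. Let $\Gamma_1, \Gamma_2$ be two classes, and assign one of them to each $v_i$, using each an even number of times.

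Then $v_1, \dots, v_k$ can be colored such that the ports match along the circuit or path, and the port of the side edge at $v_i$ is the assigned class. In the case of a path we may also require that the ports of $e$ at $v_1$ and of $f$ at $v_k$ match $\pi$ and $\pi'$, where $\pi$ is any given port that meets $\Gamma_1$ and $\Gamma_2$.
\end{lemma}
{\bf Proof.} Start with a port $\pi$ that meets both classes, and color the vertices in order. Suppose that the incoming edge at $v_i$ has to match $\{y,z\}$, where $y$ lies in the class assigned to $v_i$. Give $z'$ to the angle of the incoming and outgoing edges, $y'$ to the angle of the incoming and side edges, and $y$ to the third angle. The outgoing edge then has port $\{y,z'\}$. Each of the two colors is conjugated an even number of times, so the last outgoing port is $\pi$. \hfill $\square$

\subsection{Marked cores}

A {\em join} of a cubic graph $G$ is a set of edges that has odd degree at every vertex. The {\em core} of three joins consists of the edges that do not lie in exactly one of them. For 1-factors this is the core of \cite{Steffen}, and in general it is called a weak core in \cite{JMS}. If no edge lies in all three joins, then the core is the complement of their symmetric difference, and hence it is a cycle. We describe such cores by the coloring which they leave outside.

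Let $Z$ be a cycle of $G$. The edges not in $Z$ are {\em outer} edges, and the vertices not on $Z$ are {\em free}. Every vertex of $Z$ is incident to exactly one outer edge. The {\em nodes} are the circuits of $Z$ and the free vertices. Let $\tau$ assign a {\em type} $\tau(e) \in K-\{0\}$ to each outer edge. We call $(Z,\tau)$ a {\em colored core} if the types sum to 0 at every node, where a chord of a circuit is counted twice. In particular, the three edges at a free vertex have distinct types.

\begin{proposition}
$(Z,\tau)$ is a colored core if and only if $Z$ is the core of three joins $J_p, J_{q_1}, J_{q_2}$ with empty intersection such that $e \in J_{\tau(e)}$ for every outer edge $e$.
\end{proposition}
{\bf Proof.} Given the joins, let $\phi(e)$ be the sum of those $\xi$ with $e \in J_\xi$. Then $\phi$ extends $\tau$ and sums to 0 at every vertex. Hence $\tau$ sums to 0 at every node.

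Conversely, we can extend $\tau$ along the circuits of $Z$ to a map $\phi: E(G) \to K$ that sums to 0 at every vertex. Let $J_\xi$ consist of the outer edges with $\langle \phi(e),\xi \rangle = 0$ and the edges of $Z$ with $\langle \phi(e),\xi \rangle = 1$. Every vertex is incident to an odd number of outer edges, so $J_\xi$ is a join. An outer edge $e$ lies only in $J_{\tau(e)}$, and an edge of $Z$ lies in none or two of the joins. \hfill $\square$

\medskip
Let $(Z,\tau)$ be a colored core and $t$ a free vertex. Suppose that some vertices of $Z$ are {\em marked}. Let $U$ be the set of outer edges that have no marked end and are not incident to $t$. The marks form a {\em $t$-marking} if the following hold.

\medskip\noindent
(M1) The outer edge at a marked vertex has type $p$, and no outer edge has two marked ends.\\
(M2) Every circuit of $Z$ has an even number of unmarked vertices.\\
(M3) There is no non-empty $W \subseteq U$ such that, at every node, the types of the edges of $W$ sum to 0.

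\begin{theorem} \label{lift}
Let $(Z,\tau)$ be a colored core of $G$ with a $t$-marking. Then $V(G)-\{t\}$ has a valid coloring with the following properties.\\
1) If $v \neq t$ is an end of an outer edge $e$, then the port of $e$ at $v$ is $\{*,*'\}$ if $v$ is marked, and it is a coset of $\{0,\tau(e)\}$ in $K$ otherwise.\\
2) Every vertex of $Z$ whose outer edge does not have type $p$ is rainbow.\\
3) If $t$ has a marked neighbor, then the coloring extends to a valid coloring of $V(G)$.
\end{theorem}
{\bf Proof.} We color each node $N \neq t$ in terms of an unknown $o(N) \in K$.

At a free vertex $w$, give the color $o(w)+\tau(e)$ to the angle that does not contain $e$. The port of $e$ at $w$ is then the coset of $\{0,\tau(e)\}$ that avoids $o(w)$.

Let $C = v_1 \dots v_k$ be a circuit of $Z$, and let $e_i$ be the outer edge at $v_i$. The incoming edge at $v_i$ will have a port $\{y_i,z_i\}$ with $y_i \in K$ and $z_i \in \{*,*'\}$. Put $y_1=o(C)$ and $z_1=*$, and use the following table, whose first three columns give the colors of the angles at $v_i$.
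\[
\begin{array}{l|ccc|cc}
 & \mbox{in, out} & \mbox{in, $e_i$} & \mbox{$e_i$, out} & y_{i+1} & z_{i+1} \\ \hline
v_i \mbox{ unmarked} & z_i & y_i & y_i+\tau(e_i) & y_i+\tau(e_i)+p & z_i' \\
v_i \mbox{ marked} & y_i & z_i & z_i' & y_i+\tau(e_i) & z_i
\end{array}
\]
In both rows the port of the outgoing edge matches $\{y_{i+1},z_{i+1}\}$; in the second row this uses $\tau(e_i)=p$. Since $\sum_i \tau(e_i)=0$ and (M2) holds, we have $y_{k+1}=y_1$ and $z_{k+1}=z_1$. So the ports match along $C$, and 1) and 2) hold.

An outer edge of $G-t$ with a marked end has two different pure ports by (M1), and these match. Let $e \in U$ join the nodes $N$ and $N'$. Its ports match if and only if they are different cosets of $\{0,\tau(e)\}$. This is an equation
\[ \langle \tau(e),\, o(N)+o(N') \rangle = \beta_e \]
over $\mathbb{Z}_2$, where $\beta_e$ does not depend on the unknowns. A linear dependence among the left-hand sides is precisely a set $W$ as in (M3). Hence the system has a solution.

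For 3), color $t$ like the other free vertices. The ports of its edge of type $p$ match, because the other end is marked. The other two edges prescribe $\langle q_1,o(t) \rangle$ and $\langle q_2,o(t) \rangle$, and we choose $o(t)$ accordingly. \hfill $\square$

\section{Cyclically 4-edge-connected graphs} \label{sec_cyc}

In this section $G$ is a cubic graph of order $n \geq 6$ that is {\em cyclically 4-edge-connected}, that is, $|\partial_G(S)| \geq 4$ whenever $2 \leq |S| \leq n-2$. Then $G$ is simple and has no triangle. We fix an edge $ta$. The other neighbors of $a$ are $a_1, a_2$, and the other neighbors of $t$ are $b, u$. These four vertices are distinct.

\subsection{Circuits through three vertices}

\begin{theorem}[Lov\'asz \cite{Lovasz}] \label{Lovasz}
Three independent edges of a 3-connected graph lie on a common circuit, unless their removal disconnects the graph.
\end{theorem}

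In a 2-edge-connected graph $B$ of maximum degree at most 3, any two vertices lie on a common circuit. This has the following consequence.

\medskip\noindent
$(\dagger)$ If $|\partial_B(S)|=2$ and $s \in S$, then $B[S]$ has a path through $s$ that joins the ends in $S$ of the two edges of $\partial_B(S)$.

\medskip
The next lemma is a special case of a theorem of Watkins and Mesner \cite{WM}. We derive it from Theorem \ref{Lovasz}.

\begin{lemma} \label{partition}
Let $B$ be a 2-edge-connected graph of maximum degree at most 3, and let $b_1,b_2,b_3$ be vertices of degree 2 that lie on no common circuit. Then $V(B)$ has a partition $X,Y,A_1,A_2,A_3$ with $b_i \in A_i$ such that each $A_i$ sends exactly one edge to $X$ and exactly one to $Y$, and there are no other edges between different parts.
\end{lemma}
{\bf Proof.} We use induction on $|V(B)|$. Every 2-edge-cut has a side $S$ with at most one $b_i$. If $S$ contains none, replace $S$ and the cut by a single edge. If $b_i \in S$ and $|S|>1$, contract $S$ onto $b_i$. By $(\dagger)$, the smaller graph has no circuit through $b_1,b_2,b_3$, and its partition extends to $B$.

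So we may assume that the sets $\partial_B(\{b_i\})$ are the only 2-edge-cuts. Since $B$ is not a triangle, the $b_i$ are pairwise non-adjacent. Suppressing them gives a 3-edge-connected cubic graph $C$ with three edges $e_1,e_2,e_3$ that lie on no common circuit. We claim that these edges form an edge-cut. This is clear if $C$ has two vertices. Otherwise $C$ is 3-connected, and for independent edges the claim is Theorem \ref{Lovasz}. If $e_1$ and $e_2$ meet at a vertex whose third edge is $f \neq e_3$, then the 2-connected graph $C-f$ has a circuit through $e_1$ and $e_3$. This circuit also contains $e_2$, a contradiction. Hence the claim holds. Let $X,Y$ be the sides of the cut and $A_i=\{b_i\}$. \hfill $\square$

\begin{lemma} \label{root}
If $G-t-a$ has no circuit through $a_1,a_2,u$, then these three vertices have a common neighbor in $G-t-a$, or two of them have two common neighbors in $G-t-a$. In both cases $G-t$ contains a 4-circuit.
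\end{lemma}
{\bf Proof.} Let $B=G-t-a$. Its vertices of degree 2 are $a_1,a_2,b,u$. Every edge-cut of $B$ has a side $S$ with at most two of them. If $|\partial_B(S)| \leq 1$, then $|\partial_G(S)| \leq 3$, so $S$ is a single vertex, which is impossible. Thus $B$ is 2-edge-connected.

Apply Lemma \ref{partition} to $a_1,a_2,u$. Each part that avoids $b$ is left by three edges of $G$, and hence it is a single vertex. If $b \in X \cup Y$, we get the first alternative, and the common neighbor forms a 4-circuit with $a_1,a,a_2$. Otherwise we get the second alternative. \hfill $\square$

\begin{lemma} \label{block}
Let $B$ be an induced 2-edge-connected subgraph of $G$ with $2 \leq |V(B)| \leq n-2$ and without 4-circuits. Let $A$ be a set consisting of all vertices of degree 2 in $B$, with at most one exception $z$. Then $B$ has a circuit through three vertices of $A$, or a vertex adjacent to three vertices of $A$.
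\end{lemma}
{\bf Proof.} Since $|\partial_G(V(B))| \geq 4$, we have $|A| \geq 3$. Suppose that no circuit contains three vertices of $A$.

Consider a partition as in Lemma \ref{partition} for any $b_1,b_2,b_3 \in A$. A circuit through a vertex of $X$ and a vertex of $Y$ traverses two of the parts $A_i$. By $(\dagger)$ it can be rerouted inside them through the corresponding $b_i$. Hence $X \cup Y$ contains no vertex of $A$. It follows that if $z \notin X$, then $|\partial_G(X)|=3$ and $X$ is a single vertex. The same holds for $Y$.

We claim that $|S|=1$ whenever $S \subseteq V(B)-\{z\}$, $|\partial_B(S)|=2$ and $A \not\subseteq S$. Let $S$ be a minimal counterexample, and let $b_3 \in A-S$. Since $|\partial_G(S)| \geq 4$, there are two vertices $b_1,b_2 \in A \cap S$. Contract $V(B)-S$ onto $b_3$. By $(\dagger)$, Lemma \ref{partition} applies to the resulting graph, and it gives a partition of $V(B)$ with $X,Y,A_1,A_2 \subseteq S$. The parts $X,Y$ are single vertices by the previous paragraph, and $A_1,A_2$ are single vertices by minimality. They form a 4-circuit, and this contradiction proves the claim.

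Now take a partition for any three vertices of $A$. All parts that avoid $z$ are single vertices. As there is no 4-circuit, $z$ exists and lies in $X$ or $Y$, say in $X$. Then the vertex of $Y$ is adjacent to $b_1,b_2,b_3$. \hfill $\square$

\subsection{Construction of a marked core}

For the rest of this section, let $D$ be a circuit of $G-t-a$ through $a_1,a_2,u$, and assume that every 4-circuit of $G$ meets $V(D) \cup \{t\}$. Given a sequence $N_1, N_2, \dots$ of disjoint subgraphs, a {\em back edge} of $N_i$ is an edge that joins $N_i$ to an earlier member.

\begin{lemma} \label{order}
There is a sequence $N_1=D, N_2=a, N_3, \dots, N_m$ of disjoint circuits and single vertices which covers $V(G)-\{t\}$ such that each $N_i$ with $i \geq 2$ is\\
1) a vertex with at least two back edges, or\\
2) a circuit with at least three back edges, or\\
3) a circuit with exactly two back edges, where $N_{i+1}$ is a vertex with at least one edge to $N_i$ and exactly one edge to $N_1 \cup \dots \cup N_{i-1}$.
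\end{lemma}
{\bf Proof.} Let $H$ be the set of vertices covered so far, and suppose that $R=V(G)-H-\{t\}$ is not empty. If a vertex of $R$ has two edges to $H$, append it.

Otherwise every vertex of $R$ has degree at least 2 in $G-H$, while $t$ has degree at most 1 in $G-H$. Hence $G-H$ has a maximal 2-edge-connected subgraph $B$ which contains a circuit and is incident to at most one bridge of $G-H$. It avoids $t$, so it has no 4-circuit. Apply Lemma \ref{block}, where $A$ is the set of vertices of $B$ with a neighbor in $H$.

If a circuit of $B$ contains three vertices of $A$, append it. If not, some vertex $w$ of $B$ is adjacent to $b_1,b_2,b_3 \in A$. Take a circuit of $B$ through $wb_1$ and $wb_2$. It has exactly two back edges and avoids $b_3$. Append this circuit and then $b_3$. \hfill $\square$

\begin{theorem} \label{marking}
$G$ has a colored core $(Z,\tau)$ such that $D \subseteq Z$, $t$ is free, $\tau(ta)=q_1$, $\tau(tb)=\tau(aa_1)=q_2$ and $\tau(tu)=p$. This core has a $t$-marking in which $u$ is marked and a $t$-marking in which $u$ is not marked.
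\end{theorem}
{\bf Proof.} Let $Z$ be the union of the circuits in the sequence of Lemma \ref{order}. The nodes are $N_1,\dots,N_m$ and $t$. Give the edges at $t$ the stated types, and mark $u$ or not, as desired. Give every chord of a circuit of $Z$ the type $p$ and mark exactly one of its ends.

We treat $N_m, N_{m-1}, \dots, N_3$ in this order. When a node is reached, the types and marks on its edges to later nodes are already fixed. We choose those on its back edges so that the types at the node sum to 0 and, for a circuit, (M2) holds. Ends that are not explicitly marked stay unmarked.

A free vertex $w \neq t$ has at most one edge that is not a back edge, and we denote it by $g(w)$. If all three edges are back edges, we choose one of them as $g(w)$ and give it type $q_1$. We call $w$ {\em guarded} if $\tau(g(w)) \neq p$. The four {\em standard pairs}
\[ (p,p), \quad (q_2,p), \quad (q_1,p), \quad (q_1,q_2) \]
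have the sums $0,q_1,q_2,p$, respectively.

\medskip
{\em Case 1: a vertex $w$ that does not directly follow a circuit with exactly two back edges.} The two edges other than $g(w)$ receive the two remaining types. If $w$ is guarded and one of these two edges ends on a circuit, give that edge type $p$ and mark its end on the circuit. Otherwise distribute the two types arbitrarily.

\medskip
{\em Case 2: a circuit $C$ with at least three back edges.} Choose three of them, $h_1,h_2,h_3$, such that $h_3$ comes from a circuit if any back edge of $C$ does. All back edges other than $h_1,h_2$ get type $p$. Let $(\tau(h_1),\tau(h_2))$ be the standard pair that makes the sum at $C$ equal to 0. Mark the ends on $C$ of all back edges of type $p$ except $h_3$. Mark the end of $h_3$ on $C$ if (M2) requires it. If it does not, and the other end of $h_3$ lies on a circuit, mark that other end.

\medskip
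{\em Case 3: a circuit $C$ with exactly two back edges $h_1,h_2$, together with the vertex $c$ that follows it.} Let $h$ be an edge from $c$ to $C$, let $h'$ be the edge from $c$ to a node $N$ before $C$, and let $g(c)$ be the third edge at $c$. There are two ways to give $h$ and $h'$ the two remaining types. Let $\sigma$ be the value which $\tau(h_1)+\tau(h_2)$ must then have. The two ways yield different values of $\sigma$. In both subcases below, $(\tau(h_1),\tau(h_2))$ is the standard pair with sum $\sigma$.

Suppose first that $c$ is guarded and $N$ is a free vertex. Put $\tau(h)=p$, so that $\tau(h') \neq p$. Mark the ends on $C$ of those of $h_1,h_2$ that have type $p$. Mark the end of $h$ on $C$ if (M2) requires it.

Otherwise choose the types of $h,h'$ such that $\sigma \neq p$. If $c$ is guarded, then $N$ is a circuit and one of $h,h'$ has type $p$; mark its end on $Z$. Since $\sigma \neq p$, we have $\tau(h_2)=p$. Mark the end of $h_1$ on $C$ if $\tau(h_1)=p$, and mark the end of $h_2$ on $C$ if (M2) requires it.

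\medskip
Finally put $\tau(aa_1)=q_2$ and $\tau(aa_2)=p$, and mark $a_2$ if (M2) for $D$ requires it. The types now sum to 0 at every node other than $D$. Every outer edge has two ends, so they sum to 0 at $D$ as well. Thus $(Z,\tau)$ is a colored core, and (M1) and (M2) hold. The types do not depend on whether $u$ is marked.

Suppose that a set $W$ violates (M3). A free vertex is incident to none or three edges of $W$. We first show, by induction along the sequence, that no guarded vertex is incident to an edge of $W$. This holds for $a$, since $ta \notin U$. By Cases 1 and 3, any other guarded vertex is incident to an edge with a marked end, or it has a back edge $e$ with $\tau(e) \neq p$ to a free vertex $w$. In the second situation $e=g(w)$, so $w$ is guarded and $e \notin W$ by induction. Either way one of the three edges is not in $W$, and hence none is.

Let $N$ be the last node that is incident to an edge of $W$. No chord lies in $U$, so the edges of $W$ at $N$ are back edges. In particular, $N \neq D$. If $N$ is a vertex, then it has three back edges and is guarded, which we have excluded. If $N$ is a circuit of Case 3, then its back edges in $U$ are at most two and have distinct types, so no non-empty set of them sums to 0.

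Hence $N$ is a circuit of Case 2. Its back edges in $U$ are among $h_1,h_2,h_3$ and have distinct types. Therefore all three lie in $W$, and $\tau(h_1)=q_1$. Since $h_3 \in U$, it comes from a free vertex. By the choice of $h_3$, the edge $h_1$ also comes from a free vertex. That vertex is guarded and incident to an edge of $W$, a contradiction. \hfill $\square$

\section{Small edge-cuts and the main theorem} \label{sec_cuts}

To pass through small edge-cuts we prove that $G-t$ can take the place of a single vertex in any valid coloring. A {\em demand} at a vertex $t$ assigns a port $\pi(e)$ to each edge $e$ at $t$ such that, for some coloring of $t$, each $\pi(e)$ matches the port of $e$ at $t$. Such a coloring of $t$ is a {\em witness}.

\begin{theorem} \label{replace}
Let $G$ be a connected bridgeless cubic graph and $\pi$ a demand at a vertex $t$. Then $V(G)-\{t\}$ has a valid coloring such that, for every edge $e$ at $t$, the port of $e$ at its other end matches $\pi(e)$.
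\end{theorem}
{\bf Proof.} Let $G$ be a counterexample of minimum order $n$, and fix a witness. If $n=2$, we color the second vertex like the witness. So $n \geq 4$.

In Steps 1 to 3 we modify $G$ on a set $S$ of vertices with $t \notin S$, and we color the smaller graph by minimality. For $e \in \partial_G(S)$, the {\em external port} of $e$ is the port at its end outside $S$, or $\pi(e)$ if that end is $t$. It suffices to find a valid coloring of $S$ that matches the external ports.

\medskip
{\em Step 1: there is no set $S$ with $|\partial_G(S)|=3$ and $1<|S|<n-1$.} Otherwise we may assume $t \notin S$. Identifying $S$ to a vertex $x$, or $V(G)-S$ to a vertex $t'$, gives two smaller connected bridgeless cubic graphs. Color the first. The external ports form a demand at $t'$, with the coloring of $x$ as a witness. So the second graph provides the required coloring of $S$.

\medskip
{\em Step 2: $G$ has no 2-edge-cut.} Let $|\partial_G(S)|=2$ and $t \notin S$. Then $|S|$ is even. If $|S| \geq 4$, removing from $S$ an end of a cut edge contradicts Step 1. So $S=\{v_1,v_2\}$, and $v_1,v_2$ are joined by parallel edges $f,g$. Let $h_i$ be the third edge at $v_i$. Replace $S$, $h_1$ and $h_2$ by a single edge. The external ports $\pi_1,\pi_2$ of $h_1,h_2$ then match.

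If they are pure, apply Lemma \ref{thread} to the 2-circuit, assigning the third class to both vertices. Otherwise let $\pi_1=\{y,z\}$, and let $w$ be a color of the class that avoids $\pi_1$. Give the angles $h_1f$, $h_1g$, $fg$ at $v_1$ the colors $y',z',w$, and give the angles $h_2f$, $h_2g$, $fg$ at $v_2$ the colors $y,z,w'$.

\medskip
By Steps 1 and 2, either $G=K_4$, or $n \geq 6$ and $G$ is cyclically 4-edge-connected.

\medskip
{\em Step 3: every 4-circuit contains $t$.} This is clear for $K_4$. Let $n \geq 6$, let $v_1v_2v_3v_4$ be a 4-circuit that avoids $t$, and let $h_i$ be the third edge at $v_i$. Delete $v_2v_3$ and $v_4v_1$ and suppress the four vertices. The deleted edges are independent, and every edge-cut of $G$ with at most three edges consists of the edges at one vertex. Hence the new graph is connected and bridgeless. Let $\pi_i$ be the external port of $h_i$. Then $\pi_1$ matches $\pi_2$, and $\pi_3$ matches $\pi_4$. Up to symmetry there are three cases, and in each we apply Lemma \ref{thread}.

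1) All $\pi_i$ are mixed. Assign to $v_1$ and $v_2$ one class that meets $\pi_1$, and to $v_3$ and $v_4$ a different class that meets $\pi_3$. Color the paths $v_1v_2$ and $v_3v_4$. The edges $v_2v_3$ and $v_4v_1$ get matching pure ports.

2) All $\pi_i$ are pure. Use the two classes other than $\pi_1$. Assign to $v_i$ a class different from $\pi_i$ for $i=2,3,4$, and choose the class of $v_1$ such that both classes occur an even number of times. Color the 4-circuit.

3) The ports $\pi_1,\pi_2$ are mixed and $\pi_3,\pi_4$ are pure. Use the two classes that meet $\pi_1$. Assign different ones to $v_1$ and $v_2$. Since $\pi_3 \neq \pi_4$, we can also assign different ones to $v_3$ and $v_4$ such that $v_3$ does not get $\pi_3$ and $v_4$ does not get $\pi_4$. Color the path $v_1v_4v_3v_2$.

\medskip
{\em Step 4: the witness is not bichromatic.} Suppose it is. After recoloring, we may assume that its colors lie in $K$. Name the neighbors $a,b,u$ of $t$ such that its ports on $ta$, $tb$, $tu$ are $\{y,z\}$, $\{y,z'\}$, $\{z,z'\}$. Then $\pi(tu)$ is $\{*,*'\}$ or $\{y,y'\}$.

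There is a colored core with $\tau(ta)=q_1$, $\tau(tb)=q_2$, $\tau(tu)=p$ and a $t$-marking such that $u$ is marked if and only if $\pi(tu)=\{y,y'\}$. For $n \geq 6$ this follows from Step 3, Lemma \ref{root} and Theorem \ref{marking}. For $K_4$, take the triangle $G-t$ with the single mark $u$, or the empty cycle with a proper 3-edge-coloring.

Apply Theorem \ref{lift}. The ports of $ta$ at $a$ and of $tb$ at $b$ are cosets of $\{0,q_1\}$ and $\{0,q_2\}$. So they have the form $\{\bar y,\bar z\}$ and $\{\bar y,\bar z'\}$, where $\bar y$ and $\bar z$ lie in different classes. Apply the recoloring that fixes $*$ and maps $\bar y$ to $y$ and $\bar z$ to $z$. Now these two ports equal those of the witness, so they match $\pi(ta)$ and $\pi(tb)$. The port of $tu$ at $u$ is $\{*,*'\}$ if $\pi(tu)=\{y,y'\}$, and it is a class contained in $K$ if $\pi(tu)=\{*,*'\}$. Hence it matches $\pi(tu)$, and $G$ is not a counterexample.

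\medskip
{\em Step 5: the witness is not rainbow.} Suppose it is. It suffices to find a valid coloring of $V(G)$ in which $t$ is rainbow. Indeed, a recoloring then gives the angles at $t$ the conjugates of the colors of the witness, and so the ports at $t$ become the ports $\pi(e)$.

In $K_4$ every angle lies on exactly one of the three 4-circuits. Color the angles along each of them alternately with the colors of one class, using three different classes. This is the required coloring.

Let $n \geq 6$. The only triangle-free simple cubic graph of order 6 is $K_{3,3}$, which is excluded by Step 3. So $n \geq 8$, and $G$ contains no $K_{2,3}$, since at most three edges would leave its five vertices. Let $a$ be a neighbor of $t$, write $a_1=t$, and let $t^*,a_2$ be the other neighbors of $a$. Let $b,u$ be the other neighbors of $t^*$, and let $w_1,w_2$ be the neighbors of $a_1$ other than $a$.

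Suppose that $G-t^*-a$ has no circuit through $a_1,a_2,u$, and apply Lemma \ref{root} to the edge $t^*a$. The vertices $a_1,a_2$ do not have two common neighbors besides $a$, since there is no $K_{2,3}$. The vertices $a_2,u$ do not have two common neighbors, by Step 3. Hence\\
($\alpha$) one of $w_1,w_2$ is adjacent to both $a_2$ and $u$, or\\
($\beta$) both $w_1$ and $w_2$ are adjacent to $u$.

If there is also no circuit through $a_1,a_2,b$, then the same alternatives hold with $b$ in place of $u$. If ($\alpha$) holds twice or ($\beta$) holds twice, then $G$ contains a $K_{2,3}$ or a vertex of degree at least 4. If each holds once, then some $w_i$ is adjacent to $a_1,a_2,b,u$. All of this is impossible.

So, after interchanging $b$ and $u$ if necessary, $G-t^*-a$ has a circuit $D$ through $a_1,a_2,u$. Every 4-circuit contains $t=a_1$ and hence meets $D$. Theorem \ref{marking} gives a colored core with $\tau(aa_1)=q_2$ and a $t^*$-marking in which $u$ is marked. By parts 2) and 3) of Theorem \ref{lift}, $V(G)$ has a valid coloring in which $t$ is rainbow.

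\medskip
Steps 4 and 5 together give the final contradiction. \hfill $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} We may assume that $G$ is connected. Color a vertex $t$ such that it is rainbow. Its three ports form a demand, with the conjugate coloring as a witness. Theorem \ref{replace} extends the coloring of $t$ to a valid coloring of $V(G)$, and the statement follows from Proposition \ref{valid}. \hfill $\square$

\section{Remark on the exact value of the index}

Kotzig \cite{Kotzig} proved that the line graph of a connected simple cubic graph $G$ is 4-edge-colorable if and only if $G$ is 3-edge-colorable and $|E(G)|$ is even. Together with Theorem \ref{main}, this determines the index.

\begin{corollary}
Let $G$ be a connected simple cubic graph.\\
1) If $G$ has a bridge, then $\ecd(L(G))=\infty$.\\
2) If $G$ is 3-edge-colorable and $|E(G)|$ is even, then $\ecd(L(G))=2$.\\
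3) In all other cases $\ecd(L(G))=3$. In particular, this holds for every snark.
\end{corollary}
{\bf Proof.} A side of a bridge has an odd number of vertices and hence an odd number of angles. Every circuit of $L(G)$ that uses one of these angles uses only such angles, so they cannot be partitioned into even circuits. This proves 1). Statements 2) and 3) follow from Kotzig's theorem and Theorem \ref{main}. \hfill $\square$

\medskip
A valid coloring is a proper 6-edge-coloring of $L(G)$ in which at most three different sets of colors occur at the vertices. So the line graph of a bridgeless cubic graph has palette index at most 3, in the terminology of \cite{BM}. Whether an arbitrary 4-regular graph of finite index has index at most 3 remains open.

\end{document}
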